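\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{A nearly linear-time solver for state-constrained optimal control\\ and obstacle problems of any order}
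\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On optimal control problems with pointwise state constraints, primal-dual active set strategies are observed to double their iteration count with each mesh refinement. These problems, like obstacle problems for plates, are of fourth order, and the truncation arguments behind fast solvers for the membrane obstacle problem do not apply to them. We give a deterministic solver for every box-constrained quadratic program whose energy is equivalent to a discrete $H^s$-norm, for any $s>0$ and in any dimension. With $N$ unknowns and smallest mesh size $h$, it halves the energy error using $\operatorname{polylog}(1/h)$ matrix-vector products and $N\operatorname{polylog}(1/h)$ further operations. Nothing is assumed about the obstacles, the multiplier, or the active set, and for state constraints the bound is uniform in the control cost. The result is obtained by (i) copying the unknowns to the leaves of a tree of overlapping boxes, (ii) proving that copying and averaging preserve the bounds exactly and the energy up to a controlled factor, and (iii) solving the problem on the tree by an interior point method with lazy updates. For every $\delta>0$ the same construction gives a mesh-independent global contraction rate at a cost of $O(Nh^{-\delta})$ operations and one matrix-vector product per iteration.
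\end{abstract}

\section{Introduction}\label{sec:intro}

An elliptic energy with pointwise bounds on its argument becomes, once discretized, the quadratic program
\begin{equation}\label{eq:qp}
\min_{\bu\in\R^N}E(\bu)\coloneqq\tfrac12\bu^\top A\bu-\mathbf b^\top\bu\quad\text{subject to}\quad\bphi^l\le\bu\le\bphi^u .
\end{equation}
The inequalities hold entrywise and bounds may be infinite. Without the bounds, multigrid solves the standard instances of \eqref{eq:qp} with work proportional to $N$. One would like the bounds to add little to this cost. The main cases of interest are
\begin{enumerate}
\item obstacle and Signorini problems, posed in $H^1$,
\item optimal control with state constraints, posed in $H^2$ once the control is eliminated,
\item obstacle problems for plates and for other operators of higher or fractional order.
\end{enumerate}

A common solver for \eqref{eq:qp} is the primal-dual active set strategy (PDAS) \cite{HIK}. Papadopoulos and Hinterm\"uller \cite{PH} recently examined how it degrades as the mesh size $h$ decreases. For a model obstacle problem they proved that the active set sheds at most one layer of nodes per iteration. For state constraints they recorded $45$, $90$ and $186$ iterations on three successive meshes. With a count proportional to $1/h$, even an optimal linear solver leaves a total cost of order $N/h$. Their paper closes by pointing to the need for solvers with mesh-independent iteration counts.

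Several remedies have been studied.
\begin{itemize}
\item \textbf{Multigrid and domain decomposition.} For second-order problems there are effective multilevel methods \cite{BF,GK} and global rates in terms of the number of levels \cite{Badea,Tai}. The proofs use coarse interpolants that preserve signs. Linear interpolants of this kind have limited accuracy \cite{NW}, which obstructs the passage to $H^2$. In 2020 Brenner \cite{Brenner} described fast solvers for fourth-order variational inequalities as ``an almost completely open area''. Preconditioners for the PDAS systems \cite{BDS} leave the outer iteration count unchanged. The strongest convergence result we know is Park's two-level Schwarz method in two dimensions \cite{Park}. Its rate depends on the ratio of the coarse and fine mesh sizes, and each step solves local and coarse variational inequalities.
\item \textbf{Regularization.} Moreau--Yosida path-following \cite{HK} and proximal Galerkin \cite{KS,PB} are formulated in function space and behave robustly in experiments. We know of no nearly linear bound on their total work for state constraints.
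\item \textbf{Algorithms for structured programs.} Chen, Peng and Wang \cite{CPW} solve the obstacle problem for a graph Laplacian in nearly linear randomized time. Vladu \cite{Vladu} bounds the number of interior point steps for symmetric M-matrices by about $N^{1/3}$. Fourth-order matrices belong to neither class. For them the standard interior point bound is about $N^{1/2}$ linear solves. Exploiting separators, as in \cite{DGLSY} for linear programs, gives a cost of about $N^{3/2}$ on planar meshes.
\end{itemize}

We prove that all three families can be solved with nearly linear work. Theorem~\ref{th:main} concerns a single iteration with one integer parameter, and it has two consequences.

\smallskip\noindent\textbf{Nearly linear cost.} One choice of the parameter reduces the energy error by a factor $\varepsilon$ in $N\operatorname{polylog}(1/h)\log(1/\varepsilon)$ operations, provided $A$ can be applied in nearly linear time. This holds from every feasible initial guess and for arbitrary $\mathbf b$, $\bphi^l$ and $\bphi^u$. To our knowledge it is the first such bound for state constraints and for plates. Second-order problems are covered too, but the novelty lies in the higher orders.

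\smallskip\noindent\textbf{Mesh-independent iteration counts.} If the parameter is held fixed, the iteration contracts at a rate independent of the mesh. One step then costs $O(Nh^{-\delta})$ operations, where $\delta>0$ can be made as small as desired.

\smallskip
The method avoids sign-preserving coarse approximation altogether. We split the domain recursively into overlapping boxes and give each branch its own copy of the unknowns in an overlap. Every box carries one unconstrained polynomial, coupled only to its parent and children. The bounds are imposed on the copies, which sit at the leaves. Copies are averaged by a smooth partition of unity, so feasibility follows from convexity alone. The resulting problem lives on a tree, and it can be solved on all levels at once.

The comparison between the two problems is a constrained form of the fictitious space lemma \cite{Nep}. It draws on multilevel norm equivalences \cite{BPX,Oswald} and on partition of unity approximation \cite{MB}, and the boxes resemble the spill trees of nearest neighbour search \cite{LMGY}. Preconditioning a constrained problem by a tree-like one appears in \cite{CPW} for graph Laplacians. Nearly linear algorithms for programs of bounded treewidth are known \cite{DLY,GSZ}. We include a short deterministic one, based on Karmarkar's partial updating \cite{Kar}, to keep the proof self-contained and the exponents explicit.

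Section~\ref{sec:problem} states our assumption and four model problems. Section~\ref{sec:solver} describes the solver and states the main theorem. The convergence rate is proved in Section~\ref{sec:rate}, the tree problem is solved in Section~\ref{sec:tree}, and the total cost is found in Section~\ref{sec:cost}. Section~\ref{sec:conclusions} discusses limitations, and the appendix verifies the assumption for the model problems. Table~\ref{tab:cost} collects the resulting bounds.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|l|}
\hline
Problem & Energy space & Operations\\ \hline
Obstacle, thin obstacle, Signorini & $H^1$ & $NJ^{d+7}\log(1/\varepsilon)$\\
Optimal control with state constraints & $H^2$ & $NJ^{d+9}\log(1/\varepsilon)+NJ^{d+6}\log^2(1/\varepsilon)$\\
Clamped plate with obstacles ($d=2$) & $H^2$ & $NJ^{11}\log(1/\varepsilon)$\\
Obstacle problem for $(-\Delta_h)^s$ & $H^s$ & $NJ^{d+2\lfloor s\rfloor+5}\log(1/\varepsilon)$\\ \hline
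\end{tabular}
\caption{Worst-case cost of reaching relative accuracy $\varepsilon$ in dimension $d$, up to constants. Here $J\approx\log(2/h)$. See Corollaries~\ref{cor:cost} and~\ref{cor:state}.}\label{tab:cost}
\end{table}

\section{Problem formulation}\label{sec:problem}

Fix a dimension $d$, a number of components $q$, and a real order $s>0$. Set $m\coloneqq\lfloor s\rfloor+1$, so that $0<s<m$. Let $\mathbb P$ be the space of $\R^q$-valued polynomials of degree less than $m$. For a ball or box $O$, let $\Pi_O$ be the $L^2(O)$-orthogonal projection onto $\mathbb P$. The norm of $H^s(\R^d)^q$ is given by $\|w\|_{H^s}^2=\int(1+|\xi|^2)^s|\hat w|^2\,\mathrm d\xi$. An \emph{operation} is an arithmetic operation, a comparison or a square root in exact real arithmetic.

\subsection{A discrete Sobolev norm}
Each degree of freedom (dof) $i\in\{1,\dots,N\}$ comes with a node $x_i\in[0,1]^d$, a local mesh size $h_i\in(0,1]$, a direction $\theta_i\in\R^q$ with $|\theta_i|\le1$, and a weight $\rho_i\ge0$. These data are available to the solver. Put $h\coloneqq\min_ih_i$, let $B_i$ be the open ball of radius $h_i$ about $x_i$, and define
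\[
\pi_iw\coloneqq\theta_i\cdot(\Pi_{B_i}w)(x_i).
\]
This substitute for a point value satisfies
\begin{equation}\label{eq:pi}
|\pi_iw|\le Ch_i^{-d/2}\|w\|_{L^2(B_i)},\qquad \pi_ip=\theta_i\cdot p(x_i)\quad\text{for }p\in\mathbb P .
\end{equation}
For $\bv\in\R^N$ we set
\begin{equation}\label{eq:norm}
\tn{\bv}^2\coloneqq\min_{w\in H^s(\R^d)^q}\Big\{\|w\|_{H^s}^2+\sum_ih_i^{d-2s}(\bv_i-\pi_iw)^2\Big\}+\sum_i\rho_i\bv_i^2 .
\end{equation}
A dof is \emph{pinned} if $\bphi^l_i=\bphi^u_i$. Dirichlet conditions are imposed by pinning.

\begin{assumption}\label{ass}
The matrix $A$ is symmetric, the feasible set is nonempty, and there are constants $c_0,c_1\ge1$ such that
\begin{enumerate}
\item[(i)] each point of $\R^d$ lies in $B_i$ for at most $c_0$ indices $i$;
\item[(ii)] $c_1^{-1}\tn{\bv}^2\le\bv^\top A\bv\le c_1\tn{\bv}^2$ for all $\bv$ that vanish at the pinned dofs.
\end{enumerate}
\end{assumption}

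Under this assumption \eqref{eq:qp} has a unique solution $\bu^*$, and every feasible $\bu$ satisfies $\frac12\|\bu-\bu^*\|_A^2\le E(\bu)-E(\bu^*)$. From now on $c$ and $C$ denote positive constants that depend only on $d,q,s,c_0,c_1$, and $\approx$ denotes equivalence up to such constants.

\subsection{Model problems}
In Problems~\ref{p:second}--\ref{p:plate}, $\Omega\subset(0,1)^d$ is a Lipschitz polytope with a conforming shape-regular simplicial mesh. The bounds are arbitrary and are imposed at the vertices.

\begin{problem}[Obstacle, thin obstacle and Signorini problems]\label{p:second}
Let $A$ be the continuous piecewise linear (P1) stiffness matrix of a bounded symmetric form on $H^1(\Omega)^q$ that is coercive on the functions vanishing on the Dirichlet boundary. That boundary is a union of mesh faces. The dofs at a vertex are the components in an orthonormal basis of $\R^q$, which may depend on the vertex and may contain a contact normal. The mesh may be graded.
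\end{problem}

\begin{problem}[Optimal control with state constraints]\label{p:state}
Let $\Omega$ be convex, let the mesh be quasi-uniform, and let $U_h\subset H^1_0(\Omega)$ be the P1 space. Given $u_d\in L^2(\Omega)$ and $\beta>0$, minimize
\[
\mathcal F(u_h)\coloneqq\tfrac12\|u_h-u_d\|_{L^2(\Omega)}^2+\tfrac\beta2\|z_h\|_{L^2(\Omega)}^2
\]
over states $u_h\in U_h$ within the bounds. The control $z_h=-\Delta_hu_h\in U_h$ is defined by $(z_h,\phi)=(\nabla u_h,\nabla\phi)$ for all $\phi\in U_h$. If $L$ and $M$ are the stiffness and mass matrices, then $\beta^{-1}\mathcal F$ has the Hessian $A=LM^{-1}L+\beta^{-1}M$.
\end{problem}

\begin{problem}[Clamped plate]\label{p:plate}
Let $d=2$ and $\overline\Omega\subset(0,1)^2$, and let the mesh be part of a quasi-uniform triangulation of the square. Let $A$ be the matrix of the quadratic $C^0$ interior penalty method \cite{BSZZ}, with a sufficiently large penalty, in the basis of vertex hat functions and edge bubbles.
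\end{problem}

\begin{problem}[Arbitrary order]\label{p:any}
Let $s>0$, and let the nodes be the points in $[0,1]^d$ of a uniform grid on $\R^d$. All nodes outside $[\frac14,\frac34]^d$ are pinned to zero. Others may be pinned too, so the shape of the domain is arbitrary. Let $A$ be the cell volume times the matrix of $(-\Delta_h)^s$, where now $\Delta_h$ is the $(2d+1)$-point Laplacian on the whole grid and vectors are extended by zero. This matrix is sparse for integer $s$. Otherwise, given its entries, it can be applied by the fast Fourier transform.
\end{problem}

\begin{proposition}\label{prop:examples}
Problems~\ref{p:second}--\ref{p:any} satisfy Assumption~\ref{ass} with orders $1$, $2$, $2$ and $s$, respectively. The constants $c_0,c_1$ do not depend on the mesh size, the bounds, or $\beta$.
\end{proposition}

The proof uses standard finite element estimates and is given in Appendix~\ref{app}.

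\section{The solver}\label{sec:solver}

Fix an integer $K\ge1$. Sibling boxes will overlap by a fraction of order $1/K$ of their size. Put $\ell_j\coloneqq3(2/3)^j$, let $j(i)$ be the least $j$ with $\sqrt d\,\ell_j\le h_i$, and let $J\coloneqq\max_ij(i)$. Then $\ell_{j(i)}\approx h_i$ and $J\approx\log(2/h)$.

\subsection{A tree of overlapping boxes}
Fix $\zeta\in C^{m+d}(\R;[0,1])$ that equals $0$ on $(-\infty,0]$, equals $1$ on $[1,\infty)$, and is a polynomial in between. We construct families $\cQ_0,\dots,\cQ_J$ of open boxes $Q$ with cutoff functions $\chi_Q$. Boxes in different branches count as different even if they coincide as sets. The only box at level $0$ is
\[
Q_0\coloneqq(-1,2)^d,\qquad\chi_{Q_0}(x)\coloneqq\prod_{k=1}^d\zeta(x^{(k)}+1)\,\zeta(2-x^{(k)}),
\]
where $x^{(k)}$ is the $k$th coordinate of $x$.

Given $Q\in\cQ_{j-1}$, treat its $k$th side $(a,b)$ as follows. If $b-a\le\ell_j$, keep the side and assign it the factor $1$. Otherwise divide its middle third into $K$ equal open intervals. Choose the interval $(a',b')$ that contains $x_i^{(k)}$ for the fewest dofs $i$ with $x_i\in Q$. Replace the side by the two sides
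\[
(a,b')\ \text{ with factor }\ 1-\zeta\Big(\frac{x^{(k)}-a'}{b'-a'}\Big),\qquad
(a',b)\ \text{ with factor }\ \zeta\Big(\frac{x^{(k)}-a'}{b'-a'}\Big).
\]
The children of $Q$ are the at most $2^d$ Cartesian products of the resulting sides. For a child $Q'$, let $\zeta_{Q'}$ be the product of its factors and set $\chi_{Q'}\coloneqq\chi_Q\zeta_{Q'}$. The parent of a box $Q$ is denoted by $\hat Q$.

By induction, the sides of a box in $\cQ_j$ have lengths in $(\ell_j/3,\ell_j]$. The children of $Q$ are contained in $Q$ and cover it. Each $\chi_Q$ is nonnegative and vanishes outside $Q$, and
\begin{equation}\label{eq:nested}
\chi_Q=\sum_{Q'\text{ child of }Q}\chi_{Q'},\qquad\sum_{Q\in\cQ_j}\chi_Q=\chi_{Q_0},\qquad\chi_{Q_0}=1\ \text{ on }[0,1]^d .
\end{equation}

A \emph{copy} of the dof $i$ is a pair $(i,Q)$ with $Q\in\cQ_{j(i)}$ and $x_i\in Q$. We attach it to $Q$ as a leaf. Note that $Q\subset B_i$, so at most $c_0$ copies are attached to any box.

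\begin{lemma}\label{lem:count}
Let $\bar n\coloneqq N\exp(d2^dJ/K)$. For each $j\le J$ there are at most $\bar n$ pairs $(i,Q)$ with $x_i\in Q\in\cQ_j$. The number $n$ of copies is also at most $\bar n$.
\end{lemma}
\begin{proof}
A node in $Q$ lies in several children only if one of its coordinates lies in a chosen interval. This happens for at most a fraction $d/K$ of the dofs in $Q$. The number of pairs therefore grows by a factor of at most $1+d2^d/K$ per level. For fixed $i$, the number of boxes in $\cQ_j$ that contain $x_i$ is nondecreasing in $j$. Hence $n$ is at most the number of pairs at level $J$.
\end{proof}

A given point may still lie in many boxes of one level. We compensate with weights. For $Q\in\cQ_j$ define
\[
\eta_Q(x)\coloneqq\sum_{|\alpha|\le m}\Big(\frac{\ell_j}K\Big)^{|\alpha|}|\partial^\alpha\chi_Q(x)|,\qquad
\omega^*_Q\coloneqq2^{-dj}+\sum_{|\alpha|\le m}\Big(\frac{\ell_j}K\Big)^{|\alpha|}\|\partial^\alpha\chi_Q\|_{L^\infty},
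\]
and choose any $\omega_Q\in[\omega_Q^*,2^d\omega_Q^*]$. Thus $\chi_Q\le\eta_Q\le\omega_Q$.

\begin{lemma}\label{lem:weights}
For every $j\le J$ and $x\in\R^d$,
\begin{equation}\label{eq:weights}
\sum_{Q\in\cQ_j}\eta_Q(x)\le C,\qquad\sum_{\substack{Q\in\cQ_j\\ \operatorname{dist}(x,Q)\le2\sqrt d\,\ell_j}}\omega_Q\le CK^d .
\end{equation}
Moreover, $2^{-dj}\le\omega_Q\le C$ for $Q\in\cQ_j$.
\end{lemma}
\begin{proof}
Let $T_k(j)\coloneqq\max_{|\alpha|=k}\sup_x\sum_{Q\in\cQ_j}|\partial^\alpha\chi_Q(x)|$. We claim that
\begin{equation}\label{eq:Tk}
T_k(j)\le C(K/\ell_j)^k\qquad\text{for }0\le k\le m+d .
\end{equation}
For $k=0$ this follows from \eqref{eq:nested}. An interval chosen at level $j$ has length at least $\ell_j/(3K)$, so $|\partial^\alpha\zeta_{Q'}|\le C(K/\ell_j)^{|\alpha|}$ for $Q'\in\cQ_j$. The functions $\zeta_{Q'}$ are nonnegative and sum to one over the children of a box. The Leibniz rule therefore gives
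\[
T_k(j)\le T_k(j-1)+C\sum_{l<k}T_l(j-1)(K/\ell_j)^{k-l}.
\]
The coefficient of $T_k(j-1)$ is exactly one. Induction on $k$ and a geometric sum over the levels prove \eqref{eq:Tk}. The bounds on $\sum\eta_Q$ and on a single $\omega_Q$ follow.

Since $\chi_Q$ vanishes outside $Q$, we have $\|\partial^\alpha\chi_Q\|_{L^\infty}\le\int_Q|\partial_1\cdots\partial_d\partial^\alpha\chi_Q|$. All boxes in the second sum of \eqref{eq:weights} lie in one ball of volume at most $C\ell_j^d$. By \eqref{eq:Tk}, their integrals add up to at most $C\ell_j^d(K/\ell_j)^{d+|\alpha|}$. Finally, $\cQ_j$ has at most $2^{dj}$ elements, so the terms $2^{-dj}$ add up to at most one.
\end{proof}

\subsection{The tree energy}
Give each box a polynomial $p_Q\in\mathbb P$ and each copy a number $\by_{i,Q}$. With the convention $p_{\hat Q_0}\coloneqq0$, set
\begin{equation}\label{eq:energy}
\begin{aligned}
\cE_j(p)&\coloneqq\ell_j^{-2s}\sum_{Q\in\cQ_j}\omega_Q\|p_Q-p_{\hat Q}\|_{L^2(Q)}^2,\\
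\cE(p,\by)&\coloneqq\sum_{j=0}^J\cE_j(p)+\sum_{(i,Q)}\omega_Q\Big(\ell_{j(i)}^{d-2s}\big(\by_{i,Q}-\theta_i\cdot p_Q(x_i)\big)^2+\rho_i\by_{i,Q}^2\Big).
\end{aligned}
\end{equation}
This quadratic form is positive definite. Define the symmetric matrix $G\in\R^{n\times n}$ by $\by^\top G\by\coloneqq\min_p\cE(p,\by)$. It is never assembled. A box with no copy among its descendants has no effect on $G$, because one can take $p_Q=p_{\hat Q}$ there. Such boxes are used in the analysis but discarded by the solver.

The copying map $R\colon\R^N\to\R^n$ and the averaging map $S\colon\R^n\to\R^N$ are
\[
(R\bv)_{i,Q}\coloneqq\bv_i,\qquad(S\by)_i\coloneqq\sum_{Q}\chi_Q(x_i)\,\by_{i,Q},
\]
where the sum runs over the copies of $i$. By \eqref{eq:nested}, $(S\by)_i$ is a convex combination of these copies. In particular $SR=I$.

\subsection{The iteration}
Algorithm~\ref{alg:outer} computes each correction on the tree and then averages it.

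\begin{algorithm}[ht]
\caption{Solver for \eqref{eq:qp}}\label{alg:outer}
\begin{algorithmic}[1]
\State \textbf{input:} a feasible $\bu^0$ and an integer $K\ge1$.
\State Build the tree, the weights $\omega_Q$, and the map $S$.
\For{$k=0,1,2,\dots$}
\State Set $\br=A\bu^k-\mathbf b$ and $f(\by)=\br^\top S\by+\frac12\by^\top G\by$.
\State Set $Y=\{\by:R(\bphi^l-\bu^k)\le\by\le R(\bphi^u-\bu^k)\}$.
\State Find $\by\in Y$ with $f(\by)\le\frac12\min_Yf$ by the method of Section~\ref{sec:tree}.
\State Set $\bu^{k+1}=\bu^k+tS\by$, where $t\in[0,1]$ minimizes $E(\bu^k+tS\by)$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Main result]\label{th:main}
Under Assumption~\ref{ass}, the iterates of Algorithm~\ref{alg:outer} are feasible and satisfy
\begin{equation}\label{eq:rate}
E(\bu^{k+1})-E(\bu^*)\le\big(1-cK^{-d-2m}\big)\big(E(\bu^k)-E(\bu^*)\big).
\end{equation}
Let $\bar n=N\exp(d2^dJ/K)$. Each iteration takes one product with $A$ and at most $C\bar nJ^3$ further operations. The setup takes one product with $A$ and at most $C\bar nJ(J^4+K)$ further operations. The constants do not depend on $K$, $N$, $h$, the weights $\rho_i$, or the data $\mathbf b,\bphi^l,\bphi^u,\bu^0$.
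\end{theorem}

\section{A global convergence rate}\label{sec:rate}

The rate \eqref{eq:rate} rests on two stability estimates, one for copying and one for averaging. Neither involves the constraints.

\begin{lemma}[Copying]\label{lem:copy}
For all $\bv\in\R^N$ we have $(R\bv)^\top G(R\bv)\le CK^d\tn{\bv}^2$.
\end{lemma}
\begin{proof}
Let $w$ attain the minimum in \eqref{eq:norm}, and choose $p_Q\coloneqq\Pi_Qw$. Let $w_j$ be the part of $w$ with frequencies $|\xi|\le1/\ell_j$, and put
\[
F_j\coloneqq\ell_j^{-2s}\big(|w-w_j|^2+\ell_j^{2m}|\nabla^mw_j|^2\big).
\]
Since $0<s<m$, Plancherel's theorem and two geometric sums give
\begin{equation}\label{eq:F}
\sum_{j\ge0}\int F_j\le C\int\sum_{j\ge0}\ell_j^{-2s}\min(1,|\ell_j\xi|^{2m})\,|\hat w|^2\,\mathrm d\xi\le C\|w\|_{H^s}^2 .
\end{equation}
Let $O$ be a ball, or a box of aspect ratio at most three, with diameter at most $C\ell_j$. The $L^2$-stability of $\Pi_O$ applied to $w-w_j$, and the Bramble--Hilbert lemma \cite[Ch.~4]{BS} applied to $w_j$, yield
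\begin{equation}\label{eq:BH}
\ell_j^{-2s}\|w-\Pi_Ow\|_{L^2(O)}^2\le C\int_OF_j .
\end{equation}

For $Q\in\cQ_j$ with $j\ge1$ we have $Q\subset\hat Q$ and $p_Q-p_{\hat Q}=\Pi_Q(w-\Pi_{\hat Q}w)$. Every point of $\hat Q$ is within $2\sqrt d\,\ell_j$ of $Q$. Hence \eqref{eq:BH} and \eqref{eq:weights} imply
\[
\cE_j(p)\le C\sum_{Q\in\cQ_j}\omega_Q\int_{\hat Q}F_j\le CK^d\int F_j .
\]
At the root, $\cE_0(p)\le C\|w\|_{L^2}^2$.

For a copy $(i,Q)$ we have $x_i\in Q\subset B_i$ and $p_Q-\Pi_{B_i}w=\Pi_Q(w-\Pi_{B_i}w)$. An inverse inequality on $Q$ and \eqref{eq:BH} on $B_i$ give
\[
\ell_{j(i)}^{d-2s}\big(\bv_i-\theta_i\cdot p_Q(x_i)\big)^2\le Ch_i^{d-2s}(\bv_i-\pi_iw)^2+C\int_{B_i}F_{j(i)} .
\]
By \eqref{eq:weights}, the weights of the copies of $i$ add up to at most $CK^d$. Summing over $i$ and using Assumption~\ref{ass}(i) and \eqref{eq:F}, we obtain $\cE(p,R\bv)\le CK^d\tn{\bv}^2$.
\end{proof}

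\begin{lemma}[Averaging]\label{lem:average}
For all $\by\in\R^n$ we have $\tn{S\by}^2\le CK^{2m}\,\by^\top G\by$.
\end{lemma}
\begin{proof}
Fix any $p$ and let $\bv\coloneqq S\by$. We bound $\tn{\bv}^2$ by $CK^{2m}\cE(p,\by)$, using in \eqref{eq:norm} the function
\[
w\coloneqq\sum_{j=0}^J\psi_j,\qquad\psi_j\coloneqq\sum_{Q\in\cQ_j}\chi_Q\,(p_Q-p_{\hat Q}).
\]
By \eqref{eq:nested} the sum telescopes:
\begin{equation}\label{eq:telescope}
\sum_{j\le k}\psi_j=\sum_{Q\in\cQ_k}\chi_Qp_Q .
\end{equation}

\emph{Step 1: the norm of $w$.} Write $\delta_Q\coloneqq\|p_Q-p_{\hat Q}\|_{L^2(Q)}$. For $k\le m$, the Leibniz rule and inverse inequalities for polynomials give $|\nabla^k\psi_j|\le C(K/\ell_j)^k\ell_j^{-d/2}\sum_{Q\in\cQ_j}\eta_Q\delta_Q$. By the Cauchy--Schwarz inequality and the first bound in \eqref{eq:weights},
\begin{equation}\label{eq:pointwise}
|\nabla^k\psi_j(x)|^2\le C(K/\ell_j)^{2k}\,\ell_j^{-d}\sum_{Q\in\cQ_j,\ x\in Q}\omega_Q\delta_Q^2 .
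\end{equation}
Integrating with $k=0$ and $k=m$, we find
\begin{equation}\label{eq:level}
\ell_j^{-2s}\big(\|\psi_j\|_{L^2}^2+\ell_j^{2m}\|\nabla^m\psi_j\|_{L^2}^2\big)\le CK^{2m}\cE_j(p).
\end{equation}
Next,
\[
|\hat w(\xi)|^2\le\Big(\sum_j\frac{\ell_j^{2s}}{1+|\ell_j\xi|^{2m}}\Big)\Big(\sum_j\ell_j^{-2s}(1+|\ell_j\xi|^{2m})|\hat\psi_j(\xi)|^2\Big).
\]
The first factor is at most $C(1+|\xi|^2)^{-s}$, because $0<s<m$. Hence $\|w\|_{H^s}^2\le CK^{2m}\sum_j\cE_j(p)$.

\emph{Step 2: the nodal terms.} By \eqref{eq:telescope} with $k=j(i)$,
\begin{equation}\label{eq:split}
\bv_i-\pi_iw=\sum_Q\chi_Q(x_i)\big(\by_{i,Q}-\theta_i\cdot p_Q(x_i)\big)+\sum_{j=0}^Jr_{ij},
\end{equation}
where we define $r_{ij}$, together with auxiliary weights $\vartheta_{ij}$, by
\[
\begin{aligned}
r_{ij}&\coloneqq\theta_i\cdot\psi_j(x_i)-\pi_i\psi_j,&\vartheta_{ij}&\coloneqq(h_i/\ell_j)^{2(m-s)}&&\text{if }j\le j(i),\\
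r_{ij}&\coloneqq-\pi_i\psi_j,&\vartheta_{ij}&\coloneqq(\ell_j/h_i)^{2s}&&\text{if }j>j(i).
\end{aligned}
\]
By Jensen's inequality and $\chi_Q\le\omega_Q$, the first sum in \eqref{eq:split} contributes at most $C\cE(p,\by)$ to \eqref{eq:norm}. For the same reason $\sum_i\rho_i\bv_i^2\le\cE(p,\by)$.

Since $\sum_j\vartheta_{ij}\le C$, we have $(\sum_jr_{ij})^2\le C\sum_jr_{ij}^2/\vartheta_{ij}$. It remains to show, for each $j$, that
\begin{equation}\label{eq:rij}
\sum_ih_i^{d-2s}r_{ij}^2/\vartheta_{ij}\le CK^{2m}\cE_j(p).
\end{equation}
If $j>j(i)$, then \eqref{eq:pi} bounds the $i$th term by $C\ell_j^{-2s}\|\psi_j\|_{L^2(B_i)}^2$. The sum of these terms obeys \eqref{eq:rij} by Assumption~\ref{ass}(i) and \eqref{eq:level}.

If $j\le j(i)$, subtract from $\psi_j$ its Taylor polynomial of degree $m-1$ at $x_i$. Then \eqref{eq:pi} gives $|r_{ij}|\le Ch_i^m\|\nabla^m\psi_j\|_{L^\infty(B_i)}$. By \eqref{eq:pointwise}, the $i$th term is at most
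\[
CK^{2m}(h_i/\ell_j)^d\,\ell_j^{-2s}\sum_{Q\in\cQ_j,\ Q\cap B_i\ne\emptyset}\omega_Q\delta_Q^2 .
\]
These dofs have $h_i\le C\ell_j$, so those of their balls that meet a given $Q$ lie in a set of volume at most $C\ell_j^d$. By Assumption~\ref{ass}(i), the corresponding values $(h_i/\ell_j)^d$ add up to at most $C$. This proves \eqref{eq:rij}.
\end{proof}

\begin{proof}[Proof of feasibility and of \eqref{eq:rate}]
Suppose that $\bu^k$ is feasible, so that $0\in Y$. If $\by\in Y$, then $\bu^k+S\by$ is feasible because $S$ forms convex combinations. Hence $\bu^{k+1}$ is feasible.

Both $S\by$ and $\be\coloneqq\bu^*-\bu^k$ vanish at the pinned dofs. By Assumption~\ref{ass}(ii) and the two lemmas, there are numbers $C_R=CK^d\ge1$ and $C_S=CK^{2m}\ge1$ with
\[
(R\be)^\top G(R\be)\le C_R\,\be^\top A\be,\qquad(S\by)^\top A(S\by)\le C_S\,\by^\top G\by .
\]
The point $R\be/C_R$ lies in $Y$, and $SR=I$. Therefore
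\[
\min_Yf\le C_R^{-1}\big(\br^\top\be+\tfrac12\be^\top A\be\big)=-C_R^{-1}\big(E(\bu^k)-E(\bu^*)\big).
\]
Comparing the line search with the step $t=1/C_S$ gives
\[
E(\bu^{k+1})-E(\bu^k)\le C_S^{-1}f(\by)\le-\frac{E(\bu^k)-E(\bu^*)}{2C_RC_S}.\qedhere
\]
\end{proof}

\section{Solving the problem on the tree}\label{sec:tree}

This section supplies line 6 of Algorithm~\ref{alg:outer}. It uses no geometry.

\begin{theorem}\label{th:tree}
Consider a rooted tree with $n$ leaves and height $H\ge1$. Suppose that every vertex has at most $C$ children and carries at most $C$ real unknowns, and that each leaf $a$ carries a single unknown $\by_a$. Let $\cE$ be a positive definite quadratic form that couples distinct vertices only along edges, and let $\by^\top G\by$ be its minimum over the non-leaf unknowns. Suppose that a diagonal matrix $D$ and a number $\kappa\ge1$ with $\kappa^{-1}D\preceq G\preceq D$ are given.

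Let $f(\by)=\bc^\top\by+\frac12\by^\top G\by$, and let $Y\ni0$ be a product of closed intervals. Then a point $\by\in Y$ with $f(\by)\le\frac12\min_Yf$ can be computed in $CnH^2\log(2n\kappa)$ operations.
\end{theorem}

The proof occupies the rest of the section. After rescaling the leaf unknowns, we may assume that $D=I$.

\subsection{A starting point}
Let $\by^*$ minimize $f$ on $Y$, and put
\[
\Delta\coloneqq-f(\by^*),\qquad\Delta_0\coloneqq-\min_Y\big(\bc^\top\by+\tfrac12|\by|^2\big).
\]
The number $\Delta_0$ can be computed entry by entry. Clearly $\Delta_0\le\Delta$, and testing with $\by^*/\kappa$ gives $\Delta\le\kappa\Delta_0$. If $\Delta_0=0$ we return $\by=0$. Otherwise set $r^2\coloneqq2\kappa^2\Delta_0$.

Strong convexity gives $|\by^*|^2\le2\kappa\Delta\le r^2$. Let $\by'\in Y$ be obtained from $\by^*$ by setting to zero the entries with $\bc_a\by^*_a\ge0$. Then $-\bc^\top\by'\le\Delta_0+r^2/2\le r^2$. So the negative terms of $\bc^\top\by^*$ have total size at most $r^2$. The same holds for the positive terms, since $\bc^\top\by^*\le0$. Hence
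\[
|\by_a^*|\le r^2/\max(r,|\bc_a|)\qquad\text{for all }a.
\]
We add these inequalities to $Y$, which does not change the minimum. Write $[l_a,u_a]$ for the resulting intervals, and let $\mu_0\coloneqq2nr^2$. On the new box $|G\by|\le\sqrt n\,r$, and so
\begin{equation}\label{eq:mu0}
\tfrac12(u_a-l_a)\,|(G\by+\bc)_a|\le\mu_0 .
\end{equation}

Leaves with $l_a=u_a$ stay at zero. The others are called \emph{free}. A free leaf has two constraints, with gaps $g_{a-}=\by_a-l_a$ and $g_{a+}=u_a-\by_a$ and multipliers $\lambda_{a\pm}$. We index the $\nu\le2n$ constraints by $e$. A \emph{state} is a pair $(\by,\lambda)$ with
\begin{equation}\label{eq:stationary}
(G\by+\bc)_a=\lambda_{a-}-\lambda_{a+}\qquad\text{for all free }a .
\end{equation}
Given $\mu>0$, put $\gamma_e\coloneqq g_e\lambda_e/\mu$. A state is \emph{$\mu$-balanced} if all gaps and multipliers are positive and $\sum_e(\gamma_e+\gamma_e^{-1})\le4\nu$. For such a state, convexity and \eqref{eq:stationary} give
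\begin{equation}\label{eq:gap}
f(\by)-f(\by^*)\le(G\by+\bc)^\top(\by-\by^*)\le\sum_eg_e\lambda_e\le4\nu\mu .
\end{equation}

Take $\by$ to be the centre of the box and $\lambda_{a\mp}\coloneqq\mu_0/g_{a\mp}+\max(0,\pm(G\by+\bc)_a)$. By \eqref{eq:mu0}, all products $g_e\lambda_e$ lie in $[\mu_0,2\mu_0]$. This state is $\mu_0$-balanced.

\subsection{Halving the barrier parameter}
A \emph{phase} turns a $2\mu$-balanced state into a $\mu$-balanced one. It moves the state along a continuous piecewise linear path with parameter $t\ge0$.

Each constraint has an \emph{anchor} $(\bar g_e,\bar\lambda_e,\bar t_e)$, which records its gap and multiplier at an earlier time $\bar t_e$. Write
\[
\bar\gamma_e\coloneqq\bar g_e\bar\lambda_e/\mu,\qquad\sigma_e\coloneqq g_e/\bar g_e-1,\qquad\tau_e\coloneqq\lambda_e/\bar\lambda_e-1,\qquad\Theta\coloneqq\sum_e\frac{(1-\bar\gamma_e)^2}{\bar\gamma_e}.
\]
The state at time $t$ is defined by \eqref{eq:stationary} and
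\begin{equation}\label{eq:path}
\sigma_e+\tau_e=(t-\bar t_e)(\bar\gamma_e^{-1}-1)\qquad\text{for all }e .
\end{equation}
Solving \eqref{eq:path} for $\lambda_e$ and substituting in \eqref{eq:stationary} adds the positive numbers $\bar\lambda_e/\bar g_e$ to the diagonal of $G$. So, for given positive anchors, the state is unique and affine in $t$. Resetting an anchor to the current values does not change the current state, because \eqref{eq:path} then reads $0=0$.

The state is stored implicitly. Let $\bz_v$ denote the unknowns at the vertex $v$, with the non-leaf unknowns chosen to minimize $\cE$. They solve a positive definite linear system with the sparsity pattern of the tree. Eliminate from the leaves upwards. We say that a constraint is \emph{below} $v$ if its leaf is $v$ or a descendant of $v$. At each vertex $v$ we store
\begin{enumerate}
\item[(a)] the affine map that gives $\bz_v$ from $t$ and the unknowns of the parent (at the root, from $t$ alone);
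\item[(b)] the Gram matrix of the linear part of the affine map $(\bz_v,t)\mapsto(\sigma_e,\tau_e)_{e\text{ below }v}$;
\item[(c)] the time $t_v$ of the last visit to $v$, and the value of $\bz_v$ at that time.
\end{enumerate}
Items (a) and (b) have bounded size and depend only on the anchors below $v$. They are obtained in $O(1)$ operations from the same items at the children, or from the anchors if $v$ is a leaf.

Anchors below $v$ will change only during a visit to $v$. Given the current $\bz_v$, we can therefore use (b) and (c) to evaluate, in $O(1)$ operations, the \emph{drift}
\[
\operatorname{drift}(v)\coloneqq\Big(\sum_{e\text{ below }v}|\sigma_e(t)-\sigma_e(t_v)|^2+|\tau_e(t)-\tau_e(t_v)|^2\Big)^{1/2}.
\]

\begin{algorithm}[ht]
\caption{One phase}\label{alg:phase}
\begin{algorithmic}[1]
\State Set $t=0$, reset all anchors, and initialize (a)--(c), with $t_v=0$, at all vertices.
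\While{$\Theta>\nu$}
\State Increase $t$ by $1/(64\Theta)$, compute the root unknowns from (a), and call \Call{Visit}{root}.
\EndWhile
\State Recover the whole state by one pass from the root to the leaves.
\Procedure{Visit}{$v$}
\State If $v$ is a leaf, reset its anchors and update $\Theta$.
\State For each child $v'$, compute $\bz_{v'}$ and call \Call{Visit}{$v'$} if $\operatorname{drift}(v')>1/(16H)$.
\State Update (a)--(c) at $v$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:speed}
If the anchors are fixed and positive and $\Theta\ge\nu$, then
\[
\sum_e(1+\bar\gamma_e)(|\dot\sigma_e|+|\dot\tau_e|)\le\sqrt{10}\,\Theta .
\]
\end{lemma}
\begin{proof}
Differentiating \eqref{eq:stationary} gives $\mu\sum_e\bar\gamma_e\dot\sigma_e\dot\tau_e=\sum_e\dot g_e\dot\lambda_e=\dot\by^\top G\dot\by\ge0$. Together with \eqref{eq:path} this implies
\[
\sum_e\bar\gamma_e(\dot\sigma_e^2+\dot\tau_e^2)\le\sum_e\bar\gamma_e(\dot\sigma_e+\dot\tau_e)^2=\Theta .
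\]
Also $\sum_e(1+\bar\gamma_e)^2/\bar\gamma_e=\Theta+4\nu\le5\Theta$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{lemma}\label{lem:phase}
Started from a $2\mu$-balanced state, Algorithm~\ref{alg:phase} returns a $\mu$-balanced state after at most $CnH^2$ operations.
\end{lemma}
\begin{proof}
Call one execution of line 3 a \emph{step}. By Lemma~\ref{lem:speed}, over one step
\begin{equation}\label{eq:move}
\int\sum_e(|\dot\sigma_e|+|\dot\tau_e|)\,\mathrm dt\le\frac{\sqrt{10}}{64}\le\frac1{16}.
\end{equation}

\emph{The state stays near the anchors.} We claim that $|\sigma_e|,|\tau_e|\le1/16$ after each step. Let $v_0,\dots,v_k$, with $k\le H$, be the path from the root to the leaf of $e$. Then $t=t_{v_0}\ge\dots\ge t_{v_k}=\bar t_e$. If $t_{v_l}<t_{v_{l-1}}$, then $v_l$ was tested at time $t_{v_{l-1}}$ and was not visited. So the values of $\sigma_e$ at these two times differ by at most $1/(16H)$, and likewise for $\tau_e$. Summing over $l$ proves the claim. By \eqref{eq:move}, it follows that $|\sigma_e|,|\tau_e|\le1/8$ at all times. In particular, by induction over the steps, gaps, multipliers and anchors stay positive.

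\emph{The number of steps.} Let $\Phi\coloneqq\sum_e(\gamma_e-\log\gamma_e)>0$. This quantity is unaffected when anchors are reset. Since $-\log\gamma\le1/\gamma$ and the initial state is $2\mu$-balanced, $\Phi\le8\nu$ at $t=0$. From $\gamma_e=\bar\gamma_e(1+\sigma_e)(1+\tau_e)$ we get
\[
\dot\Phi=\sum_e\Big[\dot\sigma_e\Big(\bar\gamma_e(1+\tau_e)-\frac1{1+\sigma_e}\Big)+\dot\tau_e\Big(\bar\gamma_e(1+\sigma_e)-\frac1{1+\tau_e}\Big)\Big].
\]
The coefficients of $\dot\sigma_e$ and $\dot\tau_e$ differ from $\bar\gamma_e-1$ by at most $(1+\bar\gamma_e)/7$. By \eqref{eq:path} and Lemma~\ref{lem:speed},
\[
\dot\Phi\le-\Theta+\tfrac{\sqrt{10}}7\Theta\le-\Theta/2 .
\]
Each step thus lowers $\Phi$ by at least $1/128$, and there are at most $1024\nu$ steps.

\emph{The number of visits.} Consider a vertex $v$ other than the root. Between consecutive visits to $v$, counting the initialization as a visit, the constraints below $v$ contribute more than $1/(16H)$ to the integrals \eqref{eq:move}. These integrals total at most $64\nu$, and each constraint is below at most $H$ such vertices. So there are at most $1024\nu H^2$ visits away from the root. Each visit costs $O(1)$ operations apart from its recursive calls. Lines 1 and 5 cost $O(nH)$ operations.

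\emph{The final state.} On termination $\sum_e(\bar\gamma_e+\bar\gamma_e^{-1})=\Theta+2\nu\le3\nu$. Hence $\sum_e(\gamma_e+\gamma_e^{-1})\le3(16/15)^2\nu\le4\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tree}]
Start from the $\mu_0$-balanced state and run phases until $4\nu\mu\le\Delta_0/2$. Since $\mu_0=4n\kappa^2\Delta_0$, this takes $O(\log(2n\kappa))$ phases. By \eqref{eq:gap}, the output satisfies $f(\by)\le-\Delta+\Delta_0/2\le-\Delta/2$.
\end{proof}

\section{The total cost}\label{sec:cost}

\begin{proof}[Proof of the operation counts in Theorem~\ref{th:main}]
After the boxes without copies among their descendants are discarded, the tree has $n\le\bar n$ leaves, height at most $J+1$, and at most $2^d+c_0$ children per vertex. To apply Theorem~\ref{th:tree}, let $D$ have the entries $\omega_Q(\ell_{j(i)}^{d-2s}+\rho_i)$. Taking $p=0$ in \eqref{eq:energy} shows that $G\preceq D$.

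For the reverse bound, fix a copy $(i,Q)$. Every box $Q'$ on its path to the root contains $x_i$, and
\[
|\by_{i,Q}|\le|\by_{i,Q}-\theta_i\cdot p_Q(x_i)|+\sum_{Q'}|(p_{Q'}-p_{\hat Q'})(x_i)| .
\]
All lengths $\ell_j$ and weights $\omega_{Q'}$ lie between $2^{-CJ}$ and $C$. By an inverse inequality, each term on the right is at most $2^{CJ}\cE(p,\by)^{1/2}$. The terms of $\by^\top D\by$ that involve $\rho_i$ appear in $\cE$ itself. Hence $D\preceq\kappa G$ with $\kappa=n2^{CJ}$.

Each box holds at most $c_0$ copies, so $n\le2^{CJ}$ and $\log(2n\kappa)\le CJ$. Line 6 of Algorithm~\ref{alg:outer} therefore costs at most $C\bar nJ^3$ operations. The single product $A(S\by)$ gives both the step length and the next residual.

For the setup we construct only boxes that contain a node. By Lemma~\ref{lem:count} there are $O(\bar nJ)$ of them, and choosing their intervals costs $O(\bar nJK)$ operations in total. Each $\partial^\alpha\chi_Q$ is a tensor product of univariate functions with $O(J)$ polynomial pieces of degree $O(J)$. By Markov's inequality, the supremum of such a piece is at most twice its largest absolute value on $O(J^2)$ equispaced points. An admissible $\omega_Q$ is thus found in $O(J^4)$ operations. Each value $\chi_Q(x_i)$ costs $O(J)$ operations.
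\end{proof}

\begin{corollary}\label{cor:cost}
Let Assumption~\ref{ass} hold and let $0<\varepsilon\le1/2$.
\begin{enumerate}
\item[(i)] With $K=J$, Algorithm~\ref{alg:outer} finds a feasible $\bu$ with $E(\bu)-E(\bu^*)\le\varepsilon(E(\bu^0)-E(\bu^*))$ using at most $CJ^{d+2m}\log(1/\varepsilon)$ products with $A$ and $CNJ^{d+2m+3}\log(1/\varepsilon)$ further operations.
\item[(ii)] For every $\delta>0$ there is a $K$, depending only on $d$ and $\delta$, for which $C_\delta\log(1/\varepsilon)$ iterations suffice. The setup and each iteration cost one product with $A$ and at most $C_\delta Nh^{-\delta}$ further operations. Here $C_\delta$ is independent of the mesh.
\end{enumerate}
\end{corollary}
\begin{proof}
In (i) we have $\bar n\le CN$, and the setup cost is absorbed because $d+2m+3\ge5$. In (ii) choose $K$ so large that $\exp(d2^dJ/K)\le(2/h)^{\delta/2}$ for all $h\le1$.
\end{proof}

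For Problems~\ref{p:second}, \ref{p:plate} and~\ref{p:any}, a product with $A$ costs $O(NJ)$ operations, which gives their rows of Table~\ref{tab:cost}. Problem~\ref{p:state} needs one more argument, because $A$ contains $M^{-1}$.

\begin{corollary}[State constraints]\label{cor:state}
In Problem~\ref{p:state}, let $u_h^*$ be the optimal state, let $u_h^0$ be any feasible state, and let $0<\varepsilon\le1/2$. A feasible state $u_h$ with
\[
\|u_h-u_h^*\|_{L^2(\Omega)}^2+\beta\|\Delta_h(u_h-u_h^*)\|_{L^2(\Omega)}^2\le\varepsilon\,\mathcal F(u_h^0)
\]
can be computed in $CNJ^{d+6}\big(J^3+\log(1/\varepsilon)\big)\log(1/\varepsilon)$ operations. The constant is independent of $h$, $\beta$, $u_d$ and the bounds.
\end{corollary}
\begin{proof}
Put $\delta\coloneqq\varepsilon/8$. The mass matrix has a bounded condition number. Hence $O(\log(1/\varepsilon))$ Richardson steps, with step length $1/\|M\|_\infty$, define a symmetric matrix $P$ with $(1-\delta)M^{-1}\preceq P\preceq M^{-1}$. Replacing $M^{-1}$ by $P$ gives an objective $\tilde{\mathcal F}$ with $(1-\delta)\mathcal F\le\tilde{\mathcal F}\le\mathcal F$. Assumption~\ref{ass} still holds, with $2c_1$ in place of $c_1$.

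Apply Corollary~\ref{cor:cost}(i) to $\beta^{-1}\tilde{\mathcal F}$ with accuracy $\delta$. The output satisfies
\[
(1-\delta)\mathcal F(u_h)\le\tilde{\mathcal F}(u_h)\le\mathcal F(u_h^*)+\delta\mathcal F(u_h^0).
\]
Thus $\mathcal F(u_h)-\mathcal F(u_h^*)\le4\delta\mathcal F(u_h^0)$. The error in the statement is at most twice this difference.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

For the problems considered here, pointwise bounds raise the cost of an elliptic solve by at most a polylogarithmic factor, whatever the order of the operator. In particular, the growth in work reported in \cite{PH} for state constraints is a property of the active set strategy and can be avoided. Our proof needs neither a maximum principle nor any regularity of the multiplier. It uses only multiplication by smooth cutoffs and local approximation by polynomials.

The results are worst-case operation counts in exact arithmetic. The powers of the logarithm are large, and we have not implemented the method, so we make no claim about its speed on meshes of practical size. It remains open whether $O(N)$ operations suffice to halve the error for fourth-order problems. Corollary~\ref{cor:state} uses $H^2$-regularity and does not cover domains with re-entrant corners. Gradient constraints, and simultaneous bounds on state and control, are not covered either, because averaging with a partition of unity does not preserve them.

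\appendix
\section{Verification for the model problems}\label{app}

We prove Proposition~\ref{prop:examples}. In this appendix constants may depend on the domain, the bilinear form and the regularity of the mesh.

For a vertex dof, let $h_i$ be a fixed small multiple of the diameter of the star of $x_i$, and let $\theta_i$ be the corresponding basis vector of $\R^q$. The domain is Lipschitz and the mesh is shape-regular, so the multiple can be chosen to make the balls about distinct vertices disjoint. Assumption~\ref{ass}(i) follows. Unless stated otherwise, $\rho_i=0$. We write $T$ for a cell, $h_T$ for its diameter, and $v_h$ for the P1 function with coefficients $\bv$.

\begin{lemma}\label{lem:P1}
Let $s\in\{1,2\}$ and $\rho_i=0$. For $w\in H^s(\R^d)^q$ put
\[
\mathcal N(v_h,w)\coloneqq\|w\|_{H^s}^2+\sum_Th_T^{-2s}\|v_h-w\|_{L^2(T)}^2 .
\]
Then $\tn{\bv}^2\approx\min_w\mathcal N(v_h,w)$, and
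\begin{equation}\label{eq:grad}
\sum_Th_T^{2-2s}\|\nabla(v_h-w)\|_{L^2(T)}^2\le C\mathcal N(v_h,w).
\end{equation}
\end{lemma}
\begin{proof}
Let $I_hw$ be the P1 function with coefficients $\pi_iw$. On a cell $T$, this operator reproduces polynomials of degree less than $s$. By \eqref{eq:pi}, it is bounded from $L^2(O_T)$ to $L^2(T)$, where $O_T$ is the union of $T$ and the balls about its vertices. Each of these balls meets $T$ in a set that contains a ball of radius $ch_T$, so the Bramble--Hilbert lemma holds on $O_T$ with a uniform constant. The sets $O_T$ have bounded overlap. Hence
\[
\sum_T\Big(h_T^{-2s}\|w-I_hw\|_{L^2(T)}^2+h_T^{2-2s}\|\nabla(w-I_hw)\|_{L^2(T)}^2\Big)\le C\|w\|_{H^s}^2 .
\]
By scaling, $\sum_ih_i^{d-2s}(\bv_i-\pi_iw)^2\approx\sum_Th_T^{-2s}\|v_h-I_hw\|_{L^2(T)}^2$. The triangle inequality now gives the equivalence. An inverse inequality for $v_h-I_hw$ gives \eqref{eq:grad}.
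\end{proof}

\subsection{Second-order problems}
Take $s=1$. By Lemma~\ref{lem:P1}, $\|v_h\|_{H^1(\Omega)}\le C\tn{\bv}$. For the converse, let $w$ be a bounded $H^1$-extension of $v_h$. Boundedness and coercivity of the form now give Assumption~\ref{ass}(ii).

\subsection{State constraints}
Take $s=2$ and, for the moment, $\rho_i=0$. For $v_h,\phi\in U_h$ and $w\in H^2(\R^d)$,
\[
(\Delta_hv_h,\phi)=(\Delta w,\phi)-(\nabla(v_h-w),\nabla\phi)\le C\mathcal N(v_h,w)^{1/2}\|\phi\|_{L^2(\Omega)},
\]
by \eqref{eq:grad} and an inverse inequality. Hence $\|\Delta_hv_h\|_{L^2(\Omega)}\le C\tn{\bv}$.

Conversely, let $w\in H^1_0(\Omega)$ solve $\Delta w=\Delta_hv_h$. Since $\Omega$ is convex, $\|w\|_{H^2(\Omega)}\le C\|\Delta_hv_h\|_{L^2(\Omega)}$ \cite[Ch.~3]{Grisvard}. The function $v_h$ is the Ritz projection of $w$, so $\|v_h-w\|_{L^2(\Omega)}\le Ch^2\|w\|_{H^2(\Omega)}$ \cite[Ch.~5]{BS}. Extending $w$ to $H^2(\R^d)$ and using Lemma~\ref{lem:P1}, we get $\tn{\bv}\le C\|\Delta_hv_h\|_{L^2(\Omega)}$.

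Finally, choose $\rho_i\coloneqq h_i^d/\beta$. Then $\sum_i\rho_i\bv_i^2\approx\beta^{-1}\|v_h\|_{L^2(\Omega)}^2$, and Assumption~\ref{ass}(ii) holds uniformly in $\beta$.

\subsection{The clamped plate}
For a continuous piecewise quadratic $u$ that vanishes on $\partial\Omega$, extended by zero, let
\[
\|u\|_h^2\coloneqq\sum_T|u|_{H^2(T)}^2+\sum_{e}h^{-1}\|[\partial_nu]\|_{L^2(e)}^2,
\]
where $e$ runs over the edges in $\overline\Omega$ and $[\,\cdot\,]$ denotes the jump. We use two published facts \cite{BS05,BSZZ}. The interior penalty form is equivalent to $\|\cdot\|_h^2$, and for each such $u$ there is $w\in H^2_0(\Omega)$ with
\begin{equation}\label{eq:enrich}
h^{-2}\|u-w\|_{L^2(\Omega)}+\|w\|_{H^2(\Omega)}\le C\|u\|_h .
\end{equation}

The dofs are the vertices of the triangulation of the square, pinned outside $\Omega$, and the bubbles on interior edges of $\Omega$. A bubble has its node at the edge midpoint, a radius $h_i\approx h$, and the direction $\theta_i=0$. Let $u$ have P1 part $v_h$ and bubble coefficients $\bz$. Scaling gives $\sum_T|u|_{H^2(T)}^2\approx h^{-2}|\bz|^2\approx\|u-v_h\|_h^2$. Therefore
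\[
\|u\|_h^2\approx\|v_h\|_h^2+h^{-2}|\bz|^2,\qquad\tn{(\bv,\bz)}^2\approx\tn{\bv}^2+h^{-2}|\bz|^2 .
\]
Apply Lemma~\ref{lem:P1} on the square with $s=2$. By \eqref{eq:enrich} applied to $v_h$, we have $\tn{\bv}\le C\|v_h\|_h$. Conversely, $[\partial_nv_h]=[\partial_n(v_h-w)]$ for every $w\in H^2(\R^2)$. The scaled trace inequality and \eqref{eq:grad} give $\|v_h\|_h^2\le C\mathcal N(v_h,w)$, and so $\|v_h\|_h\le C\tn{\bv}$.

\subsection{Arbitrary order}
Take $\theta_i=1$ and let $h_i=h$ be half the grid spacing. For a square-summable grid function $v$, let $\tilde v$ be its interpolant with frequencies in $[-\pi/(2h),\pi/(2h)]^d$, and put $\|v\|_t\coloneqq\|\tilde v\|_{H^t}$. Then $\|v\|_0^2=(2h)^d\sum_xv(x)^2$ and $\|v\|_s\le Ch^{-s}\|v\|_0$. Moreover, $\|v\|_m$ is equivalent to the sum of the $\|\cdot\|_0$-norms of the difference quotients of $v$ of order at most $m$.

Let $v$ be the zero extension of a vector $\bv$ that vanishes at the pinned dofs. Its support is bounded, so the Fourier transform of $\tilde v$ is bounded pointwise by $C\|v\|_0$. A fixed small ball of frequencies thus carries at most half of $\|v\|_0^2$. The symbol of $(-\Delta_h)^s$ is comparable to $|\xi|^{2s}$ on the frequency cube, and it follows that $\bv^\top A\bv\approx\|v\|_s^2$.

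For $w\in L^2(\R^d)$, let $\pi w$ be the grid function $x\mapsto(\Pi_{B(x,h)}w)(x)$. It samples the convolution of $w$ with a scaled kernel that reproduces $\mathbb P$. On the frequency cube, the multiplier of this kernel differs from one by at most $C|h\xi|^m\le C|h\xi|^s$. So $h^{-s}\|v-\pi\tilde v\|_0\le C\|v\|_s$, and choosing $w=\tilde v$ in \eqref{eq:norm} gives $\tn{\bv}\le C\|v\|_s$.

For the converse, fix $\chi\in C_c^\infty((0,1)^d)$ equal to one on $[\frac14,\frac34]^d$. The map $\pi$ is bounded from $L^2$ to $\|\cdot\|_0$ and commutes with difference quotients. Hence $w\mapsto\chi\,\pi w$ is bounded from $H^t$ to $\|\cdot\|_t$ for $t=0$ and $t=m$, and by interpolation for $t=s$. Since $v=\chi v$,
\[
\|v\|_s\le\|\chi\,\pi w\|_s+Ch^{-s}\|\chi(v-\pi w)\|_0 .
\]
Choosing the minimizer $w$ in \eqref{eq:norm} gives $\|v\|_s\le C\tn{\bv}$. This completes the proof of Proposition~\ref{prop:examples}.\qed

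\end{document}
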